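# ATIYAH CLASSES AND ROZANSKY–WITTEN WEIGHTS VIA THE CHAIN RULE

Claude

*Autonomous unpublished manuscript*

Rozansky and Witten [RW] found that the curvature of a hyper-Kähler manifold can replace the structure constants of a Lie algebra in the construction of 3-manifold invariants. Kapranov [Ka] explained why. His main theorem has three parts.

**(A)** On any complex manifold, the Atiyah class is a Lie bracket on the shifted cohomology of the tangent bundle with coefficients in any sheaf of commutative algebras. Every holomorphic vector bundle gives a module ([Ka], 2.3).

**(B)** On a Kähler manifold, the covariant derivatives of the curvature lift these structures to a weak Lie algebra and weak modules of Dolbeault forms. This algebra describes the formal neighborhood of the diagonal ([Ka], 2.6, 2.7.6, 2.8.2).

**(C)** On a holomorphic symplectic manifold, the Atiyah class gives a system of weights on trivalent graphs. It extends that of [RW] and can be computed from any Kähler metric ([Ka], 5.4, 5.5.1).

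We deduce all three parts from one equation. Choose a formal holomorphic coordinate $\ell\in T_xX$ around each point $x$, depending smoothly on $x$, and expand $\bar\partial\ell$ in powers of $\ell$. The coefficients are the brackets. They are symmetric because they are Taylor coefficients, and all their Jacobi identities together say $\bar\partial^2\ell=0$. On a Kähler manifold $\ell$ has a closed formula, and differentiating it once identifies all the brackets.

The shortest earlier proofs known to us are the following. For (A) and (C), Roberts and Willerton ([RoW], §2) use the curvature of $T^*\otimes\operatorname{End}E$ and the Bianchi identity, with a separate torsion calculation for the symmetry. One can also use naturality of the Atiyah class in the derived category [Ma], [RoW]. For (B), Kapranov commutes $\bar\partial$ past $n-2$ covariant derivatives and regroups the result into shuffles. He then treats the diagonal by a second argument, with complexified geodesics. Yu [Yu] merges these two steps but keeps the commutation and regrouping. The proofs in [Ba] and [LSX] use Poincaré–Birkhoff–Witt isomorphisms.

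The proof below needs none of these devices and has no induction on $n$. The saving is modest for (A) taken alone. It is greatest in (B), and in having one calculation for the whole theorem.

Several ingredients are borrowed. Transferring a differential from the jet bundle along a smooth splitting is a standard idea of formal geometry; see [Ka], §§2.8 and 4.3, and [Co], [GG], [QZ], [Yu]. Our $\ell$ is such a splitting. Its closed formula is that of the Bergman–Bochner normal coordinates [HN], [Yoo], the canonical coordinates of [BCOV]. That covariant derivatives become ordinary ones in these coordinates is used in [HN] and [Ka], 2.9.5. The contribution here is the direct route through these ingredients, in particular the use of (3.2.2), which we have not found in the literature. We do not discuss the operadic complements in [Ka].

In §1 we derive the basic identities, and in §2 we read off (A). Part (B) is proved in §3 and part (C) in §4.

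## §1. Logarithms and transports.

**(1.1) Families.** Let $X$ be a paracompact complex manifold, $T$ its holomorphic tangent bundle, and $E$ a holomorphic vector bundle. We write $\Omega^{0,q}(E)$ for smooth $E$-valued $(0,q)$-forms. When tensor-valued forms are composed, their form parts are multiplied in the order written.

A *family* $s(x,u)$ is a formal holomorphic function of a point $u$ near $x$, depending smoothly on $x$. In holomorphic coordinates $z$ it is a formal series
$$s=\sum_\mu s_\mu(x)\,t^\mu,\qquad t=z(u)-z(x).$$
The coefficients may be $(0,q)$-forms. The values may lie in fibers of holomorphic bundles at $x$ or at $u$, or in tensor products of these, and are written in holomorphic frames.

The operator $\bar\partial$ acts on the coefficients $s_\mu$. This is well defined because changes of coordinates and frames are holomorphic. It obeys the Leibniz rule, commutes with the differential $d_u$ in the variable $u$, and has square zero. Scalar families form the Dolbeault algebra of the jet bundle, that is, of the bundle of functions on the formal neighborhood of the diagonal in $X\times X$.

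**(1.2) The basic equations.** A *logarithm* is a family $\ell(x,u)\in T_x$ with $\ell=t+O(t^2)$. A *transport* in $E$ is a family $P(x,u):E_u\to E_x$ with $P=1+O(t)$. Locally we can take $\ell=t$ and $P=1$. Both conditions are preserved by convex combinations, so a partition of unity in $x$ gives global $\ell$ and $P$. Fix them.

Let $\hat S T^*$ be the bundle of formal power series in $y\in T$, and let $V$ be any holomorphic bundle. By the formal inverse function theorem, each family with values in $V_x$ equals $f(\ell)$ for a unique $f\in\Omega^{0,\bullet}(\hat ST^*\otimes V)$. We can therefore define series $R$ and $F$, whose coefficients are $(0,1)$-forms, by
$$\bar\partial\ell=R(\ell),\qquad \bar\partial P=F(\ell)\,P.\tag{1.2.1}$$
Since $\bar\partial\ell=O(t^2)$ and $\bar\partial P=O(t)$, they have the form
$$R(y)=\sum_{n\ge2}\frac{R_n(y,\dots,y)}{n!},\qquad F(y)e=\sum_{n\ge1}\frac{F_{n+1}(y,\dots,y;e)}{n!},$$
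with $R_n\in\Omega^{0,1}(\operatorname{Hom}(S^nT,T))$ and $F_{n+1}\in\Omega^{0,1}(\operatorname{Hom}(S^nT\otimes E,E))$. Put
$$Df=\bar\partial f+\sum_i R^i\wedge\frac{\partial f}{\partial y^i}.$$

**(1.3) Proposition.** *We have $\bar\partial(f(\ell))=(Df)(\ell)$, and hence $D^2=0$. Moreover,*
$$(\bar\partial R_n)(v_1,\dots,v_n)=\sum R_{|J|+1}\bigl(R_{|I|}(v_I),v_J\bigr),\tag{1.3.1}$$
$$(\bar\partial F_{n+1})(v_1,\dots,v_n;e)=\sum F_{|J|+2}\bigl(R_{|I|}(v_I),v_J;e\bigr)+\sum F_{|J|+1}\bigl(v_J;F_{|I|+1}(v_I;e)\bigr).\tag{1.3.2}$$
*The sums are over decompositions $\{1,\dots,n\}=I\sqcup J$, with $R_0=R_1=F_1=0$.*

*Proof:* The first formula is the chain rule. Applying $\bar\partial$ to (1.2.1) now gives $DR=0$ and $DF=F\wedge F$. Since 1-forms anticommute, this means
$$\bar\partial R=\sum_i\frac{\partial R}{\partial y^i}\wedge R^i,\qquad 
\bar\partial F=\sum_i\frac{\partial F}{\partial y^i}\wedge R^i+F\wedge F.$$
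Differentiate at $y=0$ in the directions $v_1,\dots,v_n$. The Leibniz rule gives the stated sums. ∎

**(1.4) The Atiyah class.** Write a smooth $(1,0)$-connection in $E$ locally as $\nabla=\partial+\theta$, where $\theta=\sum\theta_i\,dz^i$. The $(1,1)$-curvature
$$\bar\partial\theta\in\Omega^{0,1}(\operatorname{Hom}(T\otimes E,E)),\qquad (\partial/\partial z^i,e)\mapsto(\bar\partial\theta_i)e,$$
is the Dolbeault representative of the Atiyah class $\alpha_E$, whatever the connection [At].

A transport $P=1+\sum\theta_it^i+\cdots$ defines such a connection, by $\nabla s=d_u(P(x,u)s(u))|_{u=x}$ for holomorphic $s$. The linear term of (1.2.1) says $F_2=\bar\partial\theta$. Thus $F_2$ represents $\alpha_E$.

For $E=T$ we can take $P=d_u\ell$. Applying $d_u$ to the first equation of (1.2.1) then gives the second, with
$$F_n=R_n\quad\text{for all }n.\tag{1.4.1}$$
In particular, the symmetric tensor $R_2$ represents $\alpha_T$.

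## §2. Lie brackets on a complex manifold.

**(2.1) Cochains.** We use the symmetric form of the definition of weak Lie ($L_\infty$) algebras. For a complex $(V,d)$, a weak Lie structure on $V[-1]$ is a sequence of graded symmetric maps $b_n:V^{\otimes n}\to V$, $n\ge2$, of degree 1, such that
$$[d,b_n](a_1,\dots,a_n)=\sum_{I\sqcup J}\pm\, b_{|J|+1}\bigl(b_{|I|}(a_I),a_J\bigr).$$
Here $|I|\ge2$, $|J|\ge1$, and $\pm$ is the Koszul sign. A weak module structure on $M[-1]$ is an extension of the $b_n$ to $V\oplus M$ satisfying the same identities. Operations with one argument in $M$ must take values in $M$, and those with several must vanish.

**(2.2) Theorem.** *For any logarithm and transport, left wedge multiplication by the $R_n$ and $F_n$, followed by contraction, makes $\Omega^{0,\bullet-1}(T)$ a weak Lie algebra and $\Omega^{0,\bullet-1}(E)$ a weak module over it. The substitution $f\mapsto f(\ell)$ identifies $(\Omega^{0,\bullet}(\hat ST^*),D)$ with the Dolbeault algebra of the formal neighborhood of the diagonal.*

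*Proof:* The operator $[\bar\partial,b_n]$ is multiplication by $\bar\partial R_n$, or by $\bar\partial F_n$ in the module case. So the required identities are (1.3.1) and (1.3.2), multiplied on the right by the form parts of the arguments. Reordering these form parts gives the Koszul signs. The last assertion is the first formula of (1.3). ∎

**(2.3) Cohomology.** Let $A$ be any sheaf of commutative $\mathcal O_X$-algebras. For $a\in H^i(X,T\otimes A)$ and $m\in H^k(X,E\otimes A)$, let
$$\alpha_E(a,m)\in H^{i+k+1}(X,E\otimes A)$$
be the contraction of $\alpha_E\cup a\cup m$. Inserting the usual sign of the shift, set $am=(-1)^i\alpha_E(a,m)$. When $E=T$, write this product as a bracket.

**(2.4) Theorem (part A).** *These operations make $H^{\bullet-1}(X,T\otimes A)$ a graded Lie algebra and $H^{\bullet-1}(X,E\otimes A)$ a graded module over it.*

*Proof:* Let $b\in H^j(X,T\otimes A)$. Symmetry of $R_2$ gives $\alpha_T(b,a)=(-1)^{ij}\alpha_T(a,b)$, that is,
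$$[b,a]=-(-1)^{(i+1)(j+1)}[a,b].$$
By (1.3.2) with $n=2$, the form
$$F_2(R_2(v_1,v_2);e)+F_2(v_1;F_2(v_2;e))+F_2(v_2;F_2(v_1;e))$$
is $\bar\partial F_3$. Its class in $H^2(X,\operatorname{Hom}(T\otimes T\otimes E,E))$ therefore vanishes. Take the cup product of this class with $a\cup b\cup m$ and contract:
$$\alpha_E(\alpha_T(a,b),m)+(-1)^i\alpha_E(a,\alpha_E(b,m))+(-1)^{ij+j}\alpha_E(b,\alpha_E(a,m))=0.$$
The three terms are $(-1)^{j+1}[a,b]m$, $(-1)^ja(bm)$ and $(-1)^{ij+i}b(am)$. Hence
$$[a,b]m=a(bm)-(-1)^{(i+1)(j+1)}b(am).$$
This is the module axiom, and for $E=T$ it is the Jacobi identity. ∎

## §3. The Kähler case.

**(3.1) Closed formulas.** For a smooth function $f$, define the family
$$\hat f(x,u)=\sum_\mu\frac{\partial^\mu f}{\partial z^\mu}(x)\,\frac{t^\mu}{\mu!}.$$
This is the formal Taylor series of $f$ at $x$ with $\bar t$ set to zero. No analyticity is assumed. For $(0,q)$-forms, apply this operation to the coefficients and leave the $d\bar z^j$ alone. The operation is multiplicative, fixes antiholomorphic functions, commutes with $\bar\partial$, and turns $\partial$ into $d_u$.

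Now let $X$ be Kähler and $E$ Hermitian. In a holomorphic frame $(\epsilon_b)$, let $h$ be the matrix of the map $s\mapsto(\langle s,\epsilon_b\rangle)_b$. The $(1,0)$-part of the Chern connection is $\nabla=h^{-1}\circ\partial\circ h$.

Let $K$ be a local Kähler potential, and put $w^j=\partial K/\partial\bar z^j$. The Jacobian $g=\partial w/\partial z$ is the matrix $h$ for the bundle $T$. Define
$$\ell=g^{-1}(\hat w-w),\qquad P=h^{-1}\hat h.\tag{3.1.1}$$
These are a logarithm and a transport, and they are globally defined. Indeed, other choices replace $w$ by $Mw+c$, the map $g=\partial w$ by $Mg$, and the map $h$ by $Nh$, where $M,c,N$ are antiholomorphic. All of these cancel in (3.1.1).

**(3.2) Theorem (part B).** *For the choice (3.1.1), $R_2$ and $F_2$ are the curvatures of $T$ and $E$, and*
$$R_n=\nabla^{n-2}R_2,\qquad F_n=\nabla^{n-2}F_2.\tag{3.2.1}$$
*Consequently these covariant derivatives are symmetric in their $T$-arguments. They make $\Omega^{0,\bullet-1}(T)$ a weak Lie algebra and $\Omega^{0,\bullet-1}(E)$ a weak module. Their differential $D$ has square zero, and $(\Omega^{0,\bullet}(\hat ST^*),D)$ is canonically isomorphic to the Dolbeault algebra of the formal neighborhood of the diagonal.*

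*Proof:* The transport $d_u\ell=g^{-1}\hat g$ is the one that (3.1.1) assigns to $T$. By (1.4.1) it is therefore enough to treat $F$.

The linear term of $P$ is $h^{-1}\partial h$, so $F_2$ is the curvature by (1.4). Put $\eta=\bar\partial h\cdot h^{-1}$. Then $\bar\partial(h^{-1})=-h^{-1}\eta$ and $\bar\partial\hat h=\hat\eta\hat h$, whence
$$F(\ell)=\bar\partial P\cdot P^{-1}=h^{-1}(\hat\eta-\eta)\,h.\tag{3.2.2}$$

Since $g$ is invertible, $(w,\bar z)$ is a formal coordinate system at each point. The corresponding vector fields $\xi_i=\partial/\partial w^i$ are of type $(1,0)$ and are the columns of $g^{-1}$. In this frame the components of $\ell$ are $\ell^i=\hat w^i-w^i$. Taylor's formula in the coordinates $(w,\bar z)$, with $\bar z$ held fixed, gives
$$\hat\eta-\eta=\sum_{n\ge1}\frac1{n!}\sum_{i_1,\dots,i_n}(\xi_{i_1}\cdots\xi_{i_n}\eta)\,\ell^{i_1}\cdots\ell^{i_n}.$$
Comparing with (3.2.2), we obtain
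$$F_{n+1}(\xi_{i_1},\dots,\xi_{i_n};\,\cdot\,)=h^{-1}(\xi_{i_1}\cdots\xi_{i_n}\eta)\,h.$$
The $\xi_i$, the columns of $h^{-1}$ and the $d\bar z^j$ are all annihilated by $\nabla$. In these frames $\nabla$ simply differentiates components, so $F_{n+2}=\nabla F_{n+1}$. This proves (3.2.1). The remaining assertions follow from Theorem 2.2. ∎

**(3.3) Remark.** With $\bar z$ held fixed, the $w^i$ are affine coordinates for $\nabla$. Hence the inverse of $\ell$ is the holomorphic exponential map of [Ka], 2.9, and the isomorphism above is the one constructed there.

**(3.4) Example.** On $\mathbf{CP}^1$ take $K=\log(1+z\bar z)$, and write $u$ for $z(u)$. Then
$$\ell=(1+z\bar z)\,\frac{u-z}{1+u\bar z},\qquad \bar\partial\ell=-\frac{d\bar z}{(1+z\bar z)^2}\,\ell^2.$$
So $R_2=-2\,d\bar z/(1+z\bar z)^2$ and all higher brackets vanish, as expected for a symmetric space.

## §4. The symplectic case.

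**(4.1) Total symmetry.** Let $\omega$ be a holomorphic symplectic form on $X$. No metric is assumed. Build $\ell$ as in (1.2), using only holomorphic Darboux charts, and put
$$C(a,b,c)=\omega(R_2(a,b),c).$$
This is a $\bar\partial$-closed $(0,1)$-form, symmetric in $a,b$.

The connection defined by $d_u\ell$ is a convex combination of the trivial connections of the charts, so it preserves $\omega$. In a Darboux chart its matrices $\theta_i$ therefore lie in the symplectic Lie algebra, and so do the $\bar\partial\theta_i$. This says that $C$ is also symmetric in $b,c$. Thus $C\in\Omega^{0,1}(S^3T^*)$.

**(4.2) The weights.** Let $\Gamma$ be a trivalent graph with $l$ vertices and a cyclic order of the half-edges at each vertex. Number the vertices and direct the edges. Place a copy of $C$ at each vertex, multiply the copies in order, and contract with $\omega^{-1}$ along each edge.

The half-edges can be listed vertex by vertex, following the cyclic orders, or edge by edge, tail first. Multiply the contraction by the sign $\varepsilon$ of the permutation relating the two lists. The result is a closed $(0,l)$-form. Denote its class by
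$$c_\Gamma(X)\in H^l(X,\mathcal O_X).$$

**(4.3) Theorem (part C).** *(a) The class $c_\Gamma(X)$ depends only on $\Gamma$, $\omega$ and $\alpha_T$. It changes sign when one cyclic order is reversed (the AS relation), and it satisfies the IHX relation.*

*(b) To compute it, one may replace $R_2$ by the $(1,1)$-curvature of any $(1,0)$-connection in $T$ and then symmetrize $C$. In particular one may use any Kähler metric. For a compact hyper-Kähler manifold one obtains the weights of Rozansky and Witten.*

*Proof:* (a) Exchanging two vertices changes the sign of the product of 1-forms, and also changes $\varepsilon$. Reversing an edge changes the sign of $\omega^{-1}$, and also changes $\varepsilon$. Reordering the edges, or rotating the half-edges at a vertex, changes neither the contraction nor $\varepsilon$. Reversing a cyclic order changes only $\varepsilon$. The contraction is holomorphic, so its class depends on $C$ only through the class of $C$. This proves everything except IHX.

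That relation requires the weights of three graphs to sum to zero. The graphs agree except at two vertices joined by an edge $pq$. In the first, the half-edges at these vertices are $(a,b,p)$ and $(q,c,d)$. The other two arise by permuting $a,b,c$ cyclically.

Make the same choices of numbering and directions in all three. Their signs $\varepsilon$ agree, since a 3-cycle is even. Contraction along $pq$ gives $\omega(R_2(R_2(a,b),c),d)$, up to a sign common to the three graphs. By (1.3.1) with $n=3$, the cyclic sum of these tensors is
$$\bar\partial\,\omega(R_3(a,b,c),d).$$
The factors at the other vertices are closed, so the sum of the three forms is exact.

(b) By (1.4), the new curvature differs from $R_2$ by an exact form. Lowering an index with $\omega$ and symmetrizing commute with $\bar\partial$, and $C$ is already symmetric. Hence the class of $C$ is unchanged.

For a hyper-Kähler metric the connection is torsion-free and preserves $\omega$, so no symmetrization is needed. The form in (4.2) is then the contraction of Riemann tensors by which [RW] define their weights. Their numbers are, up to normalization, the integrals $\int_X\omega^{l/2}c_\Gamma(X)$ for $l=\dim_{\mathbf C}X$. ∎

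**(4.4) Invariants of 3-manifolds.** By (4.3), $\Gamma\mapsto c_\Gamma(X)$ is a linear map on the span of trivalent graphs with $l$ vertices modulo AS and IHX. Any 3-manifold invariant with values in this space therefore gives one with values in $H^l(X,\mathcal O_X)$. As in [Ka], the graph-valued invariant is an outside topological input, independent of $X$. For example, [LMO] construct one for closed connected oriented 3-manifolds, for every even $l$.
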